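\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\begin{document}
\title{Poisson (co)homology of the Sklyanin algebra\\ in dimension four: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tagne Pelap's description of the Poisson (co)homology of a Jacobian bracket defined by two quadrics in four variables. Modulo the two Casimirs, the Poisson complex is exact in every weight above four. This reduces the Poincar\'e series, the freeness over the Casimirs and the explicit bases to a little linear algebra in weights at most four.
\end{abstract}

\section*{Introduction}
A Poisson algebra has a cohomology, due to Lichnerowicz \cite{lic}, and a homology, due to Koszul \cite{kos} and Brylinski \cite{bry}. For a symplectic bracket both reduce to de Rham cohomology, so the difficulty of computing them comes from the points where the bracket degenerates.

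Let $K$ be a field of characteristic zero. Two polynomials $P_1,P_2$ in $A=K[x_1,\dots,x_4]$ are Casimirs of the Jacobian bracket
\begin{equation}\label{bracket}
\{f,g\}=\frac{df\wedge dg\wedge dP_1\wedge dP_2}{dx_1\wedge dx_2\wedge dx_3\wedge dx_4}.
\end{equation}
Sklyanin's algebra \cite{sky} is the case $P_1=Q_1+Q_2$, $P_2=Q_2$, where
\begin{equation}\label{sklyanin}
Q_1=\tfrac12(x_1^2+x_2^2+x_3^2),\qquad Q_2=\tfrac12(x_4^2+J_1x_1^2+J_2x_2^2+J_3x_3^2).
\end{equation}
For distinct $J_i$, the surface $P_1=P_2=0$ is the cone over a curve of genus one.

Jacobian brackets in three variables were studied by Van den Bergh \cite{van}, Marconnet \cite{mar} and Pichereau \cite{pic}. Tagne Pelap \cite{pel} extended their method to four variables. He found the Poincar\'e series of the homology for two quadrics with an isolated singularity. In Sklyanin's case he exhibited $H_0,\dots,H_4$ as free $K[P_1,P_2]$-modules of ranks $7,13,6,1,1$. His proof describes all the cycles in all weights, by repeated use of Saito's division theorem, and then reduces them modulo boundaries, starting from a quoted description of $H_0$. The result is applied to Hochschild homology in \cite{pel2} and remains the reference on the question \cite{khi}; we know of no other proof. A pair of quadrics outside its scope is treated in \cite{tz}.

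Our aim is to prove this result, including the part on $H_0$, without describing the cycles and without a division theorem. The cone is symplectic away from its vertex. There the Poisson complex modulo $(P_1,P_2)$ is built from de Rham complexes, which the Euler field contracts. Removing the vertex makes no difference in weights above four. It is therefore enough to check the proposed bases in weights at most four.

The ingredients are classical: Brylinski's symplectic duality \cite{bry}, a \v Cech complex with two charts, and graded Nakayama. Passing between the singular fibre and the whole family is a familiar idea in the theory of Brieskorn modules \cite{gre}, and Etingof and Schedler \cite{es} use it for the zeroth Poisson homology of complete intersection surfaces. Our count of ranks in Proposition \ref{p3} is a Poisson analogue of Goodwillie's argument for graded algebras \cite{goo}. We prove the little we need from these sources. What we add is their use to confine the whole computation to low weights.

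Section 1 fixes the notation. Section 2 contains the reduction to weights at most four. Section 3 treats these weights and states the theorems. It ends with the two theorems of \cite{pel} that allow arbitrary weights on the variables. One of them needs the hypothesis that $P_1,P_2$ have no linear terms, and we show that this hypothesis is necessary.

\section{The Poisson complex}
\subsection{The boundary operator}
Give $x_i$ and $dx_i$ the weight $\varpi_i$, where $\varpi_1,\dots,\varpi_4$ are positive integers with no common divisor and with sum $|\varpi|$. A subscript $w$ denotes the part of weight $w$. Throughout, $(P_1,P_2)$ is a weight homogeneous \emph{complete intersection with an isolated singularity}. This means that it is a regular sequence, and that the $2\times2$ minors of its Jacobian matrix generate an ideal of finite codimension in $B=A/(P_1,P_2)$.

Let $\Omega$ be the algebra of differential forms of $A$, and put
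\[
R=K[P_1,P_2],\qquad \omega=dP_1\wedge dP_2,\qquad \delta=dx_1\wedge\dots\wedge dx_4,
\]
\[
D_i=\partial/\partial x_i,\qquad E=\textstyle\sum\varpi_ix_iD_i,\qquad \rho=\iota_E\delta .
\]
Cartan's formula reads
\begin{equation}\label{cartan}
d\iota_E+\iota_Ed=w\quad\text{in weight }w.
\end{equation}
Contraction with the bivector $\pi$ of (\ref{bracket}) is the $A$-linear map
\[
\iota_\pi(df_1\wedge\dots\wedge df_k)=\sum_{i<j}(-1)^{i+j+1}\{f_i,f_j\}\,df_1\wedge\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots\wedge df_k .
\]
It commutes with $\iota_X$ for every vector field $X$ and with multiplication by $dP_1$ and $dP_2$, and $\iota_\pi\delta=\omega$.

The Poisson homology $H_i=H_i(A,\pi)$ is the homology of $\Omega$ for the boundary operator $\partial=\iota_\pi d-d\iota_\pi$. This operator is $R$-linear, and it anticommutes with $d$ and with multiplication by $dP_j$. In particular $df$, $f\,dP_j$ and $df\wedge dP_j$ are cycles for all $f\in A$. The definition also gives
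\begin{equation}\label{top}
\partial(f\delta)=-df\wedge\omega,\qquad \partial(\iota_X\delta)=\operatorname{div}(X)\,\omega-d\iota_X\omega .
\end{equation}
Since $\partial\delta=0$, the bracket is unimodular, and contraction with $\delta$ induces isomorphisms $H^i(A,\pi)\simeq H_{4-i}$ \cite{xu}. So we only discuss homology.

\subsection{Pairs of quadrics}
Until Section \ref{weighted}, all $\varpi_i$ equal $1$ and $P_1,P_2$ are quadratic forms. Then $\iota_\pi$ and $\partial$ preserve weights. Thus $\iota_\pi$ commutes with the operator (\ref{cartan}), which says that $\partial$ anticommutes with $\iota_E$.

We call the pair \emph{diagonal} if
\[
P_1=\tfrac12\sum a_ix_i^2,\qquad P_2=\tfrac12\sum b_ix_i^2,
\]
with $a_i\neq0$ for all $i$ and $c_{ij}:=a_ib_j-a_jb_i\ne0$ for all $i\ne j$. The Jacobian minors are then the $c_{ij}x_ix_j$. Their common zeros lie on the coordinate axes, which meet the cone only at its vertex. Sklyanin's pair (\ref{sklyanin}) is diagonal as soon as the $J_i$ are distinct and different from $-1$. This includes all the parameters allowed in \cite{pel}.

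The following normal form is well known.

\begin{lem}\label{diag}
If $K$ is algebraically closed, the pair becomes diagonal after a linear change of coordinates and a substitution $P_1\mapsto P_1+\lambda P_2$.
\end{lem}
\begin{proof}
A vector $v\neq0$ in the kernel of a nontrivial combination $Q=sP_1+tP_2$ is never a common zero of $P_1,P_2$, since $Kv$ would be a line of singular points. Such $Q$ and $v$ exist, because $\det(sP_1+tP_2)$ has a nontrivial zero. Choose $j$ with $P_j(v)\ne0$. The $P_j$-orthogonal hyperplane of $v$ is a complement of $Kv$, orthogonal to it for both forms. It inherits the property in the first sentence, so by induction both forms can be diagonalized.

If $c_{ij}=0$, the $(x_i,x_j)$-plane lies in the kernel of some $Q$ and contains a nonzero common zero, which is impossible. Finally, a general $\lambda$ makes every $a_i$ nonzero.
\end{proof}

\section{Homological tools}
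In this section and in Section \ref{low}, the pair is diagonal.

\subsection{The complex on the cone}
As $\partial$ is $R$-linear, $M=\Omega/(P_1,P_2)\Omega$ is a complex. Its terms are free $B$-modules.

\begin{lem}\label{vanish}
The complex $M_w$ is exact for $w\ge5$, and $H_0(M_w)=0$ for $w=3,4$.
\end{lem}
\begin{proof}
Let $u$ be one of $x_1$, $x_2$, $x_1x_2$, and let $T$ be the algebra of K\"ahler forms of $B[u^{-1}]$. The operators $d,\iota_E,\iota_\pi,\partial$ all act on $T$. The Jacobian minors, which are the $\{x_i,x_j\}$ up to sign, generate the unit ideal of $B[u^{-1}]$. Hence $dP_1,dP_2$ form a basis of a direct summand of $M^1[u^{-1}]$, and the quotient $T^1$ is projective of rank two. For the same reason $\iota_\pi:T^2\to T^0$ is onto, so it is an isomorphism. The complex $(T,\partial)$ is
\[
T^2\xrightarrow{\ -d\iota_\pi\ }T^1\xrightarrow{\ \iota_\pi d\ }T^0 .
\]
It is therefore isomorphic, with its weights, to the de Rham complex $T^0\to T^1\to T^2$. By (\ref{cartan}) it is exact in every nonzero weight.

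Filter $M[u^{-1}]$ by the powers of the ideal $(dP_1,dP_2)$. These are subcomplexes, with successive quotients
\[
T,\qquad (dP_1\wedge T)\oplus(dP_2\wedge T),\qquad \omega\wedge T .
\]
These quotients are copies of $(T,\pm\partial)$ with weights shifted by $0$, $2$ and $4$, and the last one consists of forms of degree at least $2$. Consequently
\begin{equation}\label{local}
H_i(M[u^{-1}]_w)=0\qquad\text{if }w\ge5,\text{ or if }w\ge3\text{ and }i\le1 .
\end{equation}

Since $c_{34}\neq0$, the equations $P_1=P_2=0$ can be solved for $x_3^2$ and $x_4^2$. So $B$ is free over $K[x_1,x_2]$, with basis $1,x_3,x_4,x_3x_4$. Comparing Laurent monomials in $x_1,x_2$, we obtain an exact sequence of complexes
\[
0\longrightarrow M\longrightarrow M[x_1^{-1}]\oplus M[x_2^{-1}]\longrightarrow M[(x_1x_2)^{-1}]\longrightarrow N\longrightarrow0 .
\]
The cokernel $N^i$ is spanned by the constant $i$-forms multiplied by $x_1^{-p}x_2^{-q}e$, with $p,q\ge1$ and $e\in\{1,x_3,x_4,x_3x_4\}$. These coefficients have weight at most $0$, so $N^i_w=0$ for $i<w$.

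For $w\ge5$ we thus have a short exact sequence of complexes, and (\ref{local}) shows that $M_w$ is exact. For $w=3,4$ the sequence is short exact on forms of degree at most $2$. This gives an exact sequence
\[
H_1(M[(x_1x_2)^{-1}]_w)\longrightarrow H_0(M_w)\longrightarrow H_0(M[x_1^{-1}]_w)\oplus H_0(M[x_2^{-1}]_w),
\]
whose ends vanish by (\ref{local}).
\end{proof}

\subsection{From the cone to the affine space}
\begin{lem}\label{lift}
Let $F$ be the free $R$-module on a family of homogeneous cycles of $\Omega$ of weights at most $4$. If the natural map $F\to H_\bullet$ is bijective in weights at most $4$, then it is bijective.
\end{lem}
\begin{proof}
Give $F$ the zero differential, and let $C$ be the mapping cone of $F\to\Omega$. By hypothesis $C_w$ is exact for $w\le4$. The sequence $P_1,P_2$ is regular on $C$, and $F/(P_1,P_2)F$ vanishes in weights $w\ge5$. For these $w$, the Koszul complex of $P_1,P_2$ gives an exact sequence of complexes
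\[
0\longrightarrow C_{w-4}\longrightarrow C_{w-2}\oplus C_{w-2}\longrightarrow C_w\longrightarrow M_w\longrightarrow0 .
\]
By Lemma \ref{vanish} and induction on $w$, every $C_w$ is exact.
\end{proof}

\section{Poisson homology of the complete intersection}
\subsection{Weights at most four}\label{low}
Put $(\mu_0,\dots,\mu_6)=(1,x_1,x_2,x_3,x_4,x_1^2,x_3^2)$. The generators found in \cite{pel}, in the form given in \cite[Proposition 1.2]{pel2}, are the cycles
\begin{align*}
S_0&=\{\mu_0,\dots,\mu_6\},\\
S_1&=\{d\mu_1,\dots,d\mu_6,\ \mu_1dP_1,\dots,\mu_5dP_1,\ dP_1,\ dP_2\},\\
S_2&=\{d\mu_1\wedge dP_1,\dots,d\mu_5\wedge dP_1,\ \omega\},\qquad S_3=\{\rho\},\qquad S_4=\{\delta\}.
\end{align*}
Let $F_i$ be the free $R$-module on $S_i$, and $\phi_i:F_i\to H_i$ the natural map. We record some dimensions.
\[
\begin{array}{c|cccc|ccc}
w&\Omega^0&\Omega^1&\Omega^2&\Omega^3&F_0&F_1&F_2\\\hline
1&4&4&0&0&4&4&0\\
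2&10&16&6&0&4&4&0\\
3&20&40&24&4&8&12&4\\
4&35&80&60&16&7&9&2
\end{array}
\]
A monomial form has a \emph{parity} in $(\mathbb Z/2)^4$, whose $i$-th entry counts its factors $x_i$ and $dx_i$. Since $\{x_i,x_j\}=\pm c_{kl}x_kx_l$ for distinct $i,j,k,l$, the operator $\partial$ adds $(1,1,1,1)$ to the parity.

\begin{prop}\label{p1}
The map $\phi_0$ is bijective in weights at most $4$.
\end{prop}
\begin{proof}
The boundaries of weight at most $2$ are spanned by the $x_kx_l$ with $k\neq l$. Since $c_{24}\ne0$, the elements $x_1^2,x_3^2,P_1,P_2$ form a basis of the span of the $x_i^2$. This settles $w\le2$.

By Lemma \ref{vanish}, $H_0/(P_1,P_2)H_0=H_0(M)$ vanishes in weights $3$ and $4$, so $\phi_0$ is onto there. It remains to see that $H_0$ has dimension at least $8$ and $7$ in these weights.

The cubics with the parity of $x_1$ form a space of dimension $4$. The boundaries in it come from the three terms of $d(x_2x_3x_4)$. Their sum is a cycle, so these boundaries span at most $2$ dimensions. The four variables together give the bound $4(4-2)=8$. Likewise, the quartics of parity zero form a space of dimension $10$, and the boundaries in it come from the four terms of the cycle $d(x_1x_2x_3x_4)$. This gives the bound $10-3=7$.
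\end{proof}

\begin{prop}\label{p2}
In weights at most $4$, the maps $\phi_4$ and $\phi_3$ are bijective and $\phi_2$ is injective.
\end{prop}
\begin{proof}
In these weights the only $4$-forms are the multiples of the cycle $\delta$, and the $3$-forms are the $\iota_X\delta$ with $X$ constant or linear. So it suffices to show that if $\partial(\iota_X\delta)$ equals a $K$-linear combination of $S_2$, then the combination is trivial and $X\in KE$.

Put $L_i=a_iP_2-b_iP_1=\frac12\sum_jc_{ij}x_j^2$, so that $\iota_{D_i}\omega=x_i\,dL_i$. The pairs $(L_i,P_1)$ and $(L_i,L_j)$, $i\ne j$, are linearly independent. As no $c_{ij}$ with $i\neq j$ vanishes, \emph{a nontrivial combination of $P_1,P_2$ involves at least three variables}. We now apply (\ref{top}) to one parity at a time.

(a) Let $X=tD_i$. The equation is $-t\,dx_i\wedge dL_i=\nu\,dx_i\wedge dP_1$. It says that $tL_i+\nu P_1$ involves only $x_i$. Hence $t=\nu=0$.

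(b) Let $X=sx_jD_i+tx_iD_j$ with $i\ne j$. The equation is $d(x_ix_j)\wedge d(sL_i+tL_j)=0$. So $sL_i+tL_j$ involves only $x_i$ and $x_j$. Hence $s=t=0$.

(c) Let $X=\sum t_ix_iD_i$. Write $\omega=\sum_{i<j}\omega_{ij}$ with $\omega_{ij}=c_{ij}x_ix_j\,dx_i\wedge dx_j$, and let $k,l$ be the indices other than $i,j$. The equation is
\[
\sum_{i<j}(t_k+t_l-t_i-t_j)\,\omega_{ij}=\lambda\omega+\nu\,d(x_1^2)\wedge dP_1 .
\]
On the left, $\omega_{ij}$ and $\omega_{kl}$ have opposite coefficients. On the right, this condition reads $\lambda c_{1j}+\nu a_j=0$ for $j=2,3,4$. So $\lambda L_1+\nu P_1$ involves only $x_1$, and $\lambda=\nu=0$. The left side then vanishes, which forces $t_1=\dots=t_4$.
\end{proof}

\begin{prop}\label{p3}
The maps $\phi_2$ and $\phi_1$ are bijective in weights at most $4$.
\end{prop}
\begin{proof}
Fix $w\in\{1,2,3,4\}$, and let $r_i$ be the rank of $\partial$ on $\Omega^i_w$. The boundaries of weight $w$ are stable under $d$ and $\iota_E$. By (\ref{cartan}) they form an exact complex for $d$, so
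\[
r_1-r_2+r_3-r_4=0 .
\]
For $w=1,2,3,4$, the two preceding propositions give $r_1=0,6,12,28$, then $r_3=0,0,4,15$, and $r_4=0$. Hence $r_2=0,6,16,43$. So $H_1$ has dimensions $4,4,12,9$ and $H_2$ has dimensions $0,0,4,2$, like $F_1$ and $F_2$. In particular the injective map $\phi_2$ is bijective.

It remains to show that the image $G$ of $\phi_1$ is all of $H_1$ in these weights. By (\ref{cartan}) we have $H_1=\iota_EH_2+dH_0$. For $f$ of weight $m$,
\begin{equation}\label{euler}
\iota_E(df\wedge dP_j)=mf\,dP_j-2P_j\,df .
\end{equation}
Thus $\iota_ES_2\subset G$, and so $\iota_EH_2\subset G$ in weights at most $4$. In weights $1$ to $4$, the space $H_0$ is spanned by elements $f$ and $P_jf$ with $f\in\{\mu_1,\dots,\mu_6,P_1,P_2\}$. For these we have $df\in S_1$, and (\ref{euler}) gives
\[
d(P_jf)=\Bigl(1+\frac2m\Bigr)P_j\,df+\frac1m\,\iota_E(df\wedge dP_j)\in G.\qedhere
\]
\end{proof}

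\subsection{The homology modules and their Poincar\'e series}
\begin{theo}\label{main}
For every diagonal pair, and in particular for Sklyanin's, $H_i(A,\pi)$ is the free $K[P_1,P_2]$-module with basis $S_i$, for $i=0,\dots,4$. The ranks are $7,13,6,1,1$.
\end{theo}
\begin{proof}
Apply Lemma \ref{lift} to $F=\bigoplus F_i$, using Propositions \ref{p1}--\ref{p3}.
\end{proof}

\begin{theo}\label{series}
Let $P_1,P_2$ be any two quadratic forms over $K$ defining a complete intersection with an isolated singularity. Then $H_3$ is the free $R$-module on $\rho$, and the Poincar\'e series are
\begin{align*}
P(H_0,t)&=\frac{1+4t+2t^2}{(1-t^2)^2},&
P(H_1,t)&=\frac{4t+4t^2+4t^3+t^4}{(1-t^2)^2},\\
P(H_2,t)&=\frac{4t^3+2t^4}{(1-t^2)^2},&
P(H_3,t)&=P(H_4,t)=\frac{t^4}{(1-t^2)^2}.
\end{align*}
\end{theo}
\begin{proof}
Homology commutes with field extension, so we may take $K$ algebraically closed. The operations of Lemma \ref{diag} preserve $R$ and multiply the bracket and $\rho$ by nonzero constants. Now apply Theorem \ref{main} and count the elements of $S_i$ by weight.
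\end{proof}

These two statements contain Theorems 3.1, 3.4, 3.5 and 3.6 of \cite{pel} (we follow the numbering of the arXiv version), together with the quadratic case of Theorems 3.2 and 3.3.

\subsection{Other weights}\label{weighted}
We finish with the general form of these last two theorems. The $\varpi_i$ and the weights $\varpi(P_j)$ are again arbitrary.

\begin{theo}
$H_4(A,\pi)$ is the free $K[P_1,P_2]$-module on $\delta$.
\end{theo}
\begin{proof}
Consider the ideals $I_2=(P_1,P_2)$, $I_1=(P_1)$ and $I_0=0$. We show, for $k=2,1,0$, that a homogeneous $f$ with $df\wedge\omega\in I_k\Omega$ lies in $R+I_k$. By (\ref{top}), the case $k=0$ is the theorem. We may assume that $f$ has positive weight.

Let $k=2$. Since $\iota_E\omega\in I_2\Omega$, applying $\iota_E$ gives $f\omega\in I_2\Omega$. So the Jacobian minors annihilate $f$ in $B$, and $Bf$ is finite dimensional. But $B$ is a complete intersection of positive dimension, hence of positive depth, and has no nonzero finite dimensional ideal. Thus $f\in I_2$.

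For $k<2$, the previous case gives $f\in R+P_{k+1}g+I_k$ with $g$ of smaller weight. Then $P_{k+1}\,dg\wedge\omega\in I_k\Omega$, so $dg\wedge\omega\in I_k\Omega$ by regularity. We conclude by induction on the weight.
\end{proof}

\begin{theo}
Suppose that $|\varpi|=2\varpi(P_1)=2\varpi(P_2)$. Then $H_3(A,\pi)$ is the free $K[P_1,P_2]$-module on $\rho$ if and only if neither $P_1$ nor $P_2$ has a linear term.
\end{theo}
\begin{proof}
Write $|\varpi|=2m$. If $x_i$ occurs as a linear term, then $\varpi_i=m$ and both $D_iP_j$ are constants. By (\ref{top}), $\iota_{D_i}\delta$ is then a cycle of weight $m$. It is not in $R\rho+\partial\Omega^4$, which lives in weights at least $2m$.

Now assume that there is no linear term. We claim that all $\varpi_i\le m/2$. The weights are then equal, the $P_j$ are quadratic forms, and Theorem \ref{series} applies.

Suppose that $\varpi_4>m/2$, say. Then $P_j=x_4g_j+h_j$ with $g_j,h_j\in K[x_1,x_2,x_3]$, and along the $x_4$-axis we have $P_j=0$ and $dP_j=x_4\,dg_j(0)$. The singularity is isolated, so $g_1,g_2$ have independent linear parts. Hence two variables, say $x_1$ and $x_2$, have weight $m-\varpi_4$, and then $\varpi_3=\varpi_4$. Each monomial of $P_j$ is now either $x_px_q$ with $p\le2<q$, or of degree at least $2$ in $x_1,x_2$. Along the plane $x_1=x_2=0$ we therefore have $P_1=P_2=0$ and $\omega=Q(x_3,x_4)\,dx_1\wedge dx_2$, for a quadratic form $Q$. Over the algebraic closure, $Q$ vanishes on a line. This line consists of singular points, a contradiction.
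\end{proof}

\begin{rem}
Theorem 3.3 of \cite{pel} displays only the condition $|\varpi|=2\varpi(P_1)$. The second equality is assumed in Proposition 3.3 there, on which the theorem rests. It is needed for $\rho$ to be a cycle, since $\partial\rho=(|\varpi|-\varpi(P_1)-\varpi(P_2))\,\omega$. The absence of linear terms must also be understood in that statement. For example, $P_1=x_4$ and $P_2=x_1^3+x_2^3+x_3^3$, with weights $(1,1,1,3)$, satisfy all the other hypotheses.
\end{rem}

\end{document}
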